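\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
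\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{The characters of finite classical groups on maximal tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which linear characters of a maximal torus $T$ of a finite classical group occur in a given irreducible character $\chi$. A necessary condition is that they agree with the central character of $\chi$ on the centre $Z$. First, for all groups between $\SL_n(q)$ and $\GL_n(q)$, we show that this condition is sufficient exactly when $\chi(1)\ge |T:Z|$. This answers a question of Monteiro and Stasinski in a stronger form. Second, for unitary, symplectic and orthogonal groups with $q\ge4$, apart from a few small dimensions, we show that it is sufficient for every $T$ unless $\chi$ is linear or a Weil character. The bound on $q$ cannot be lowered.
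\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$, let $G$ be a finite classical group over $\F_q$ with centre $Z$, and let $T$ be a maximal torus of $G$ (for the conventions, see Section \ref{tori}). An irreducible complex character $\chi$ of $G$ has a central character $\omega_\chi\in\Irr(Z)$. We call $\theta\in\Irr(T)$ \emph{admissible} for $\chi$ if it extends $\omega_\chi$, and we say that $\chi$ is \emph{full on $T$} if every admissible $\theta$ is a constituent of $\Res^G_T\chi$. There are $|T:Z|$ admissible characters, so this is only possible when $\chi(1)\ge|T:Z|$. Our aim is to decide which characters are full on which tori.

The problem has a close connection with the Steinberg character $\mathrm{St}$. By Deligne and Lusztig \cite[\S7]{DL76}, we have $\Ind_T^G\theta=\pm\mathrm{St}\cdot R_T^G(\theta)$, and $\mathrm{St}^2$ is a positive combination of the characters $\Ind_T^G1_T$. Thus the theorem of Heide, Saxl, Tiep and Zalesski \cite{HSTZ13} on the Steinberg square says that an irreducible character of a simple group of Lie type contains $1_T$ for \emph{some} $T$, with a family of exceptions in unitary groups. For a \emph{given} torus of $\GL_n(q)$, two cases are known. Zalesski \cite{Za16} determined when $1_T$ occurs for a Singer torus. Monteiro and Stasinski \cite[Thm.~2.3 and Rmk.~2.4]{MS26} showed that every non-linear character is full on the diagonal torus. They then asked the following, and checked it by computer for four small groups.

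\begin{ques}[Monteiro--Stasinski]\label{question}
Let $T$ be any maximal torus of $\GL_n(q)$, and let $\chi\in\Irr(\GL_n(q))$ be trivial on $Z$ with $\chi(1)\ge|T:Z|$. Is $1_T$ a constituent of the restriction of $\chi$ to $T$?
\end{ques}

We show that the answer is positive. The same holds for all central characters and all admissible $\theta$, and also for special linear groups. Denote by $\tau$ the unipotent character of $\GL_n(q)$ of degree $(q^n-q)/(q-1)$.

\begin{thm}\label{mainlinear}
Let $n\ge2$, let $T$ be a maximal torus of $G=\GL_n(q)$ and let $\SL_n(q)\le X\le G$. Then $\psi\in\Irr(X)$ is full on $T\cap X$ if and only if $\psi(1)\ge|T\cap X:Z(X)|$.

Moreover, a non-linear $\chi\in\Irr(G)$ fails to be full on $T$ exactly in the following cases:
\begin{enumerate}
\item[(i)] $T$ is a Singer torus and $\chi=(\eta\circ\det)\tau$ with $\eta\in\Irr(\F_q^\times)$; only $\Res^G_T(\eta\circ\det)$ is missing;
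\item[(ii)] $T$ is a Singer torus, $n=2$ and $\chi=-R_T^G(\vartheta)$ is cuspidal; only $\vartheta$ and $\vartheta^q$ are missing;
\item[(iii)] $(n,q,|T|,\chi(1))$ is $(3,2,7,3)$, $(4,2,9,7)$ or $(4,2,15,7)$.
\end{enumerate}
\end{thm}

For the tori which are not Singer tori, our argument works in every characteristic different from $p$ (see Proposition \ref{nonsinger}).

It is suggested in \cite{MS26} that something similar might hold for other reductive groups. In unitary and symplectic groups one has to allow for the Weil characters, whose restrictions to all maximal tori are known (see Section \ref{weil}). We prove that there are no other non-linear exceptions once $q\ge4$.

\begin{thm}\label{mainclassical}
Let $q\ge4$ and let $G$ be one of the following groups:
\begin{enumerate}
\item[(i)] $\GU_N(q)$ with $N\ge4$;
\item[(ii)] $\Sp_N(q)$, with $N\ge4$ if $q$ is odd and $N\ge8$ if $q$ is even;
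\item[(iii)] a special orthogonal group over $\F_q$ of any type and of dimension $N\ge7$.
\end{enumerate}
Let $[G,G]\le X\le G$, and suppose that $\psi\in\Irr(X)$ is neither linear nor the restriction of a Weil character of $G$. Then $\psi$ is full on $T\cap X$ for every maximal torus $T$ of $G$.
\end{thm}

For $q=2$ and for $q=3$ there are further exceptions in arbitrarily large dimension (see Remark \ref{sharp}), and we do not classify them. Spin groups and groups of exceptional type are not considered here.

Every semisimple element $g$ lies in a maximal torus. So in a representation which is full on all maximal tori, the degree of the minimal polynomial of $g$ is the order of $g$ modulo the centre. For elements of prime power order, such minimal polynomials were studied by Di Martino and Zalesskii \cite{DZ01} and by Tiep and Zalesskii \cite{TZ08}.

The basic tool of the proofs is the action of a torus on the characters of a unipotent radical. This idea goes back to Landazuri and Seitz \cite{LS74}, and it is also the method of \cite{DZ01} and \cite{MS26}. It does not apply directly to a torus which lies in no proper parabolic subgroup. To treat such a torus, we embed it in a reductive subgroup which also contains a more split torus, and we compare the two tori there.

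The paper is organised as follows. Section \ref{prelim} collects the notation and the known results that we need. In Section \ref{secnonsinger} we deal with the tori of $\GL_n(q)$ other than the Singer tori. Section \ref{secsinger} treats the Singer tori and proves Theorem \ref{mainlinear}. In Section \ref{seccompare} we compare tori in the other classical groups, and Section \ref{secproof} contains the proof of Theorem \ref{mainclassical}.

\section{Notation and preliminaries}\label{prelim}

\begin{notation}
Modules are complex unless we say otherwise. Let $V$ be a module for a finite group $H$, let $U\le H$ and let $\lambda$ be a linear character of $U$. We write $V_\lambda$ for the $\lambda$-eigenspace of $U$ and $V^U$ for the space of fixed vectors. We say that $\lambda$ \emph{occurs} in $V$ if $V_\lambda\ne0$, and that $V$ \emph{misses} $\lambda$ otherwise. If $T$ normalises $U$, then $T_\lambda$ is the stabiliser of $\lambda$ in $T$. The words ``admissible'' and ``full'' are used for any abelian subgroup containing $Z(H)$. We fix a non-trivial additive character $\phi$ of each finite field.
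\end{notation}

\subsection{Clifford theory}

The first lemma is standard; compare \cite[Lem.~2.2]{MS26}.

\begin{lem}\label{orbit}
Let $V$ be a module for a finite group $H$ over an algebraically closed field of characteristic different from $p$. Let $U\le H$ be a $p$-subgroup normalised by an abelian subgroup $T$, and let $\lambda$ be a linear character of $U$ occurring in $V$. Then $\sum_{t\in T}tV_\lambda\cong\Ind_{T_\lambda}^TV_\lambda$ is a direct summand of $\Res^H_TV$.

In particular, in characteristic zero this summand contains all extensions to $T$ of the characters of $T_\lambda$ which occur in $V_\lambda$.
\end{lem}

\begin{proof}
The group $T$ permutes the isotypic components of the semisimple module $\Res^H_UV$, and the stabiliser of $V_\lambda$ is $T_\lambda$.
\end{proof}

\begin{lem}\label{descent}
Let $X\unlhd G$ and $G=XT$, where $T$ is abelian and contains $Z=Z(G)$. Let $\chi\in\Irr(G)$ and let $\psi$ be an irreducible constituent of $\Res^G_X\chi$.
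\begin{enumerate}
\item[(i)] $\Res^G_{T\cap X}\chi$ is a multiple of $\Res^X_{T\cap X}\psi$.
\item[(ii)] Let $\theta_0\in\Irr(T\cap X)$ agree with $\omega_\chi$ on $Z\cap X$. Then $\theta_0$ has exactly $|G:XZ|$ admissible extensions to $T$, and $\psi$ misses $\theta_0$ if and only if $\chi$ misses all of them.
\end{enumerate}
\end{lem}

\begin{proof}
The constituents of $\Res^G_X\chi$ are conjugate under $T$, which centralises $T\cap X$. This gives (i). The admissible extensions of $\theta_0$ are the extensions of a single character of $(T\cap X)Z$, and $T/(T\cap X)Z\cong G/XZ$. Hence (ii) follows from (i).
\end{proof}

We will produce small stabilisers by means of the following subspaces.

\begin{lem}\label{rigid}
Let $K=\F_q[\alpha]$ be a field of degree $a$ over $\F_q$. For $0<d<a$, let $L_d$ be the span of $1,\alpha,\dots,\alpha^{d-1}$. If $s\in K^\times$ and $sL_d=L_d$, then $s\in\F_q$.
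\end{lem}

\begin{proof}
We have $s\in L_d$, so $s$ is a polynomial in $\alpha$ of some degree $i<d$. If $i>0$, then $\alpha^{d-i}\in L_d$, whereas $s\alpha^{d-i}$ has degree $d<a$ and so is not in $L_d$.
\end{proof}

\subsection{Classical groups and their maximal tori}\label{tori}

A maximal torus of a finite reductive group $G$ is the group of rational points of a rational maximal torus of the underlying connected algebraic group. We denote by $\cV$ the natural module of a classical group $G$. It is a vector space over $\F=\F_{q^2}$ for unitary groups, and over $\F=\F_q$ otherwise. By $\SO(\cV)$ we mean the rational points of the connected orthogonal group. For even $q$ this is $\Omega(\cV)$, and we then assume that $\dim\cV$ is even. We also write $\GL_n(-q)$ for $\GU_n(q)$. In the situations of Theorems \ref{mainlinear} and \ref{mainclassical} we have $Z(X)=Z\cap X$. We also have $G=XT$, since the determinant (respectively, the spinor norm) has the same image on $T$ as on $G$.

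A maximal torus of $\GL_n(q)$ has the form $K_1^\times\times\dots\times K_k^\times$, where the $K_i$ are extension fields of $\F_q$ and $\cV=K_1\oplus\dots\oplus K_k$. It is a \emph{Singer torus} if $k=1$.

If $G$ is unitary, symplectic or special orthogonal, then a maximal torus has the form $T=\prod_iT_i$ for an orthogonal decomposition $\cV=\perp_i\cV_i$. Each \emph{component} $(\cV_i,T_i)$ is of one of the following kinds.
\begin{itemize}
\item A \emph{split component of degree $a$}. Here $\cV_i=W\oplus W^*$ with $W$ and $W^*$ totally singular, $W=K$ is a field of degree $a$ over $\F$, and $T_i=K^\times$.
\item A \emph{non-split component of degree $a$}. Here $\cV_i=\F_{q^{2a}}$ and $T_i=C_{q^a+1}$ is the subgroup of order $q^a+1$ of $\F_{q^{2a}}^\times$. In the unitary case $a$ is odd.
\item A line with $T_i=1$, to which we assign the degree $0$. It is present exactly once if $\cV$ is orthogonal of odd dimension, and is absent otherwise.
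\end{itemize}
For a non-degenerate subspace $\cV_1$ we write $G(\cV_1)$ for the classical group of the same kind on $\cV_1$, acting trivially on $\cV_1^\perp$.

\subsection{Weil characters}\label{weil}

For odd $q$, the group $\Sp_N(q)$ has two Weil representations of degree $q^{N/2}$. The group $\GU_N(q)$ has a Weil representation with character $g\mapsto(-1)^N(-q)^{\dim\ker(g-1)}$. Let $\varpi$ be the character of one of these representations. By \cite{Ge77},
\begin{equation}\label{weiltorus}
\Res^G_T\varpi=\bigotimes_{i\ \text{split}}(\rho_i+\kappa_i)\ \otimes\bigotimes_{i\ \text{non-split}}(\rho_i-\kappa_i).
\end{equation}
Here $\rho_i$ is the regular character of $T_i$, and $\kappa_i\in\Irr(T_i)$ has order $2$ in the symplectic case and is trivial in the unitary case.

The eigenspaces of $Z$ in a Weil representation are irreducible (we assume $N\ge3$ for $\GU_N(q)$). Their characters, and the products of these with linear characters of $G$, are the \emph{Weil characters}. Orthogonal groups, and symplectic groups with $q$ even, have no Weil characters in our terminology. Formula \eqref{weiltorus} shows which characters of $T$ are missed by a Weil character.

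We need two characterisations due to Guralnick, Magaard, Saxl and Tiep. Recall that for odd $q$, the characters of the unipotent radical of the stabiliser in $\Sp_N(q)$ of a Lagrangian subspace $W$ correspond to the symmetric bilinear forms on $W$.

\begin{thm}[{\cite[\S2]{GMST02}}]\label{gmst}
Let $N\ge4$ and let $\chi\in\Irr(G)$ be non-linear. Then $\chi$ is a Weil character in each of the following cases.
\begin{enumerate}
\item[(i)] $G=\Sp_N(q)$ with $q$ odd, and all forms on a Lagrangian subspace which occur in $\chi$ have rank at most $1$.
\item[(ii)] $G=\GU_N(q)$, and no non-trivial linear character of the unipotent radical of the stabiliser of a singular line occurs in $\chi$.
\end{enumerate}
\end{thm}

Part (ii) follows from the corresponding statement for $\SU_N(q)$ by Gallagher's theorem.

\subsection{Character values on Coxeter tori}

Let $G=\GL_n(\epsilon q)$ with $\epsilon=\pm1$, where $n$ is odd if $\epsilon=-1$. Let $T$ be a maximal torus of order $q^n-\epsilon$ acting irreducibly on $\cV$. For $\chi\in\Irr(G)$ put
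$$f_\chi=\sum_{\vartheta\in\Irr(T)}\langle\chi,R_T^G(\vartheta)\rangle\,\vartheta .$$
Then $\chi(t)=f_\chi(t)$ for all regular $t\in T$ by \cite[\S7]{DL76}. We use the following facts from \cite{Gr55} and \cite{LS77}. Either $f_\chi=0$, or $\pm f_\chi$ is the sum of one orbit of admissible characters under $\vartheta\mapsto\vartheta^{\epsilon q}$.
\begin{itemize}
\item If the orbit has length $1$, then it consists of the restriction of a linear character $\eta\circ\det$. In this case $\chi$ is the product of $\eta\circ\det$ with the unipotent character labelled by a hook $(n-k,1^k)$, and $\chi(1)_p=q^{k(k+1)/2}$. The unipotent character with $k=1$ is denoted by $\tau$.
\item If the orbit has length $n$, then $\chi=\pm R_T^G(\vartheta)$ has degree $\prod_{i=1}^{n-1}(q^i-\epsilon^i)$. For $\epsilon=1$ the sign is $(-1)^{n-1}$.
\end{itemize}

\begin{lem}\label{multfree}
Let $Z\le Y\le T$ be such that all elements of $T\setminus Y$ are regular. Suppose that $\chi$ misses $\theta\in\Irr(T)$. Then every $\theta'\in\Irr(T)$ which agrees with $\theta$ on $Y$ has multiplicity $\langle f_\chi,\theta'\rangle-\langle f_\chi,\theta\rangle\le1$ in $\Res^G_T\chi$.
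\end{lem}

\begin{proof}
The function $\Res^G_T\chi-f_\chi$ vanishes outside $Y$, so it has the same inner product with $\theta$ and with $\theta'$.
\end{proof}

\section{The reducible tori of $\GL_n(q)$}\label{secnonsinger}

Let $G=\GL_n(q)$ and $\cV=W\oplus W'$ with $W,W'\ne0$. The unipotent radical $U$ of the stabiliser of $W$ is isomorphic to $\Hom(W',W)$. Its characters are
$$\lambda_A:u\mapsto\phi(\tr(uA)),\qquad A\in\Hom(W,W').$$
An element $(s,t)\in\GL(W)\times\GL(W')$ sends $\lambda_A$ to $\lambda_{tAs^{-1}}$. So if $\lambda_A$ occurs in a $G$-module and $A$ has rank $j$, then the same is true for all maps of rank $j$. We then say that \emph{the rank $j$ occurs}. The normal closure of $U$ is $\SL_n(q)$, so some positive rank occurs in every irreducible module of dimension greater than $1$.

\begin{prop}\label{nonsinger}
Let $T$ be a maximal torus of $G$ which is not a Singer torus, with $(n,q,|T|)\ne(4,2,9)$. Let $V$ be an irreducible $G$-module of dimension greater than $1$ over an algebraically closed field of characteristic different from $p$, and let $\omega$ be its central character. Then $\Ind_Z^T\omega$ is a direct summand of $\Res^G_TV$.
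\end{prop}

\begin{proof}
Write $T=K_1^\times\times\dots\times K_k^\times$ with $k\ge2$, where the degree $a$ of $K_1$ is the smallest one. Take $W=K_1$ and let $W'$ be the algebra $K_2\times\dots\times K_k$. Let $j\ge1$ be a rank which occurs in $V$. By Lemma \ref{orbit}, it suffices to find $A$ of rank $j$ such that every $(s,t)\in T$ with $tA=As$ is a scalar.

We will always have $A(1)=1$. Then $t=A(s)$, so we only need to show that $s\in\F_q$. This is clear if $a=1$. Let $a\ge2$.

Suppose that $j<a$. With the notation of Lemma \ref{rigid} for $K_1$, choose $A$ with kernel $\alpha L_{a-j}$. This is possible because $1\notin\alpha L_{a-j}$. Since $s$ stabilises the kernel, we get $s\in\F_q$.

Suppose that $j=a<\dim W'$. We choose an injective map $A=(A_2,\dots,A_k)$ such that the image of $A_k$ is one of the proper subspaces $L_d$ of $K_k$. For $k=2$ we take $d=a$. For $k\ge3$ we take $A_2$ injective and $d=1$. The component $t_k$ of $t$ stabilises $L_d$, so $t_k\in\F_q$. Then $A_k$ vanishes on $(s-t_k)K_1$, and hence $s=t_k$.

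Finally suppose that $j=a=\dim W'$, and identify $W'$ with $K_1$. If $a\ge3$, let $A(y)=y+h(y)$, where $h:K_1\to\F_q$ is a non-zero linear form with $h(1)=0$. Then $A$ is invertible, and $tA=As$ means that
$$(s-t)y=h(y)t-h(sy)\qquad\text{for all }y\in K_1 .$$
The right side lies in the span of $1$ and $t$, so $s=t$. Taking $y$ with $h(y)=1$, we get $t\in\F_q$. If $a=2$, then $q>2$ by our assumption. The normaliser of $K_1^\times$ in $\GL_2(q)$ has order $2(q^2-1)$, so it is a proper subgroup. Choose $A$ outside it; after multiplying by an element of $K_1^\times$ we have $A(1)=1$. An element $s\notin\F_q$ generates $K_1$, so it cannot satisfy $AsA^{-1}=t$.
\end{proof}

\section{The Singer tori of $\GL_n(q)$}\label{secsinger}

\subsection{Prime dimension}

We include the unitary groups here, since they are needed in Section \ref{seccompare}.

\begin{lem}\label{prime}
Let $r$ be a prime, $G=\GL_r(\epsilon q)$ with $r$ odd if $\epsilon=-1$, and let $T$ be an irreducible maximal torus. Suppose that a non-linear $\chi\in\Irr(G)$ misses an admissible character of $T$. Then one of the following holds:
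\begin{enumerate}
\item[(i)] $\chi=(\eta\circ\det)\tau$ and $\Res^G_T\chi=\Ind_Z^T\omega_\chi-\Res^G_T(\eta\circ\det)$;
\item[(ii)] $G=\GL_2(q)$, $\chi=-R_T^G(\vartheta)$ and $\Res^G_T\chi=\Ind_Z^T\omega_\chi-\vartheta-\vartheta^q$;
\item[(iii)] $G=\GL_3(2)$ and $\chi(1)=3$.
\end{enumerate}
\end{lem}

\begin{proof}
All elements of $T\setminus Z$ are regular, so Lemma \ref{multfree} applies with $Y=Z$. Some multiplicity is positive. Hence either $f_\chi$ is an orbit sum and $\Res^G_T\chi=f_\chi$, or $-f_\chi$ is an orbit sum and $\Res^G_T\chi=\Ind_Z^T\omega_\chi+f_\chi$.

Suppose that the orbit has length $1$. As $\chi$ is non-linear, $\chi(1)=|T:Z|-1=(q^r-q)/(q-\epsilon)$. Thus $\chi(1)_p=q$, which gives (i).

Suppose that the orbit has length $r$. If $r=2$ we obtain (ii). If $r$ is odd and $\epsilon=1$, then the sign is positive, so $r=\chi(1)\ge q^{r-1}-1$ and we obtain (iii). If $\epsilon=-1$, then $\chi(1)\ge(q+1)(q^{r-1}-1)>|T:Z|$, which is impossible as all multiplicities are at most $1$.
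\end{proof}

\subsection{Composite dimension}

Let $G=\GL_n(q)$. Its irreducible characters are labelled by families of partitions $(\mu_\Gamma)$, where $\Gamma$ runs through the monic irreducible polynomials over $\F_q$ other than $x$. We normalise the labels so that $\eta\circ\det$ corresponds to a single row attached to a linear polynomial. By \cite[\S13]{Ze81}, the highest non-zero derivative of the character with label $(\mu_\Gamma)$ has order $\sum_\Gamma\deg(\Gamma)\,l(\mu_\Gamma)$, where $l$ denotes the number of rows. Its label is obtained by deleting the first column of each $\mu_\Gamma$.

\begin{lem}\label{rankone}
Let $\cV=W\oplus W'$ with $\dim W,\dim W'\ge2$. Suppose that $\chi\in\Irr(G)$ is non-linear and that no rank $j\ge2$ occurs in $\chi$. Then either $\chi=(\eta\circ\det)\tau$, or $\chi$ is induced from a linear character of the stabiliser of a line.
\end{lem}

\begin{proof}
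Let $V$ afford $\chi$ and denote the root subgroups by $U_{ij}$. Let $\lambda$ be a character of $\prod_{i<n}U_{in}$ which is non-trivial only on $U_{n-1,n}$. Then $V_\lambda$ is a non-zero module for the mirabolic subgroup $P=\F_q^{n-2}\rtimes\GL_{n-2}(q)$ of $\GL_{n-1}(q)$.

Suppose that $U_{12}$ acts non-trivially on $V_\lambda$. Then $V$ contains a character of the abelian group $U_{12}U_{1n}U_{n-1,2}U_{n-1,n}$ which is non-trivial on $U_{12}$ and $U_{n-1,n}$, and trivial on $U_{1n}$. This group is conjugate to a $2\times2$ block of $U$, and the character is given by an invertible matrix. So a rank $j\ge2$ occurs, a contradiction.

Hence the normal closure $\F_q^{n-2}\rtimes\SL_{n-2}(q)$ of $U_{12}$ in $P$ acts trivially on $V_\lambda$. This means that the highest derivative of $\chi$ has order $2$ and is trivial on $\SL_{n-2}(q)$. So the label of $\chi$ consists either of the partition $(n-1,1)$, or of the two partitions $(n-1)$ and $(1)$, attached to linear polynomials. These are the characters in the statement.
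\end{proof}

\begin{prop}\label{composite}
Let $n$ be composite, $(n,q)\ne(4,2)$, and let $T$ be a Singer torus. If a non-linear $\chi\in\Irr(G)$ misses an admissible $\theta\in\Irr(T)$, then $\chi=(\eta\circ\det)\tau$ for some $\eta$.
\end{prop}

\begin{proof}
Suppose not, and let $V$ afford $\chi$. Let $r$ be the smallest prime divisor of $n$, and put $m=n/r\ge r$ and $Q=q^m$. Then $T$ is a Singer torus of the subgroup $H=\GL_r(Q)$. Let $\zeta$ be the restriction of $\theta$ to $Z(H)=\F_Q^\times$. Every irreducible constituent of the $H$-module $V_\zeta$ misses $\theta$. By Lemma \ref{prime}, each of them is
\begin{equation}\label{small}
\eta\circ\det\ \text{ or }\ (\eta\circ\det)\tau\ \text{ with }\eta\in\Irr(\F_Q^\times),\ \eta^r=\zeta,\quad\text{or cuspidal with }r=2.
\end{equation}

Write $\cV=W\oplus W'$ as a sum of $\F_Q$-subspaces with $W=\F_Q$. The torus $T$ is transitive on the lines of the $\F_q$-space $\cV$, with stabiliser $Z$. So an irreducible character induced from the stabiliser of a line is full on $T$. By Lemma \ref{rankone}, some rank $j$ with $2\le j\le m$ occurs in $V$.

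Let $U_H=U\cap H$, and let $S=\F_Q^\times\times\F_Q^\times\le H$ act by scalars on $W$ and on $W'$. Every $A\in\Hom(W,W')$ can be written uniquely as
$$A(y)=\sum_{i=0}^{m-1}y^{q^i}w_i,\qquad w_i\in W'.$$
For $u\in U_H$ we have $\tr(uA)=\Tr_{\F_Q/\F_q}(u(w_0))$. So $\lambda_A$ is trivial on $U_H$ if and only if $w_0=0$. An element $(s,t)\in S$ fixes $\lambda_A$ if and only if $t=s^{q^i}$ for all $i$ with $w_i\ne0$.

\smallskip
\emph{Case 1: $m\ge3$ and $(n,q,j)\ne(6,2,3)$.} We claim that there is $A$ of rank $j$ with $w_0=0$ and with stabiliser $Z$ in $S$.

If $j<m$, put $d=m-j$, choose $0\ne w\in W'$ and let
$$A(y)=\Big(\prod_{x\in L_d}(y-x)\Big)^qw .$$
Only the powers $y^{q^i}$ with $1\le i\le d+1\le m-1$ appear here. The kernel of $A$ is $L_d$, so the claim follows from Lemma \ref{rigid}. If $j=m$ and $r\ge3$, take $A(y)=y^qw_1+y^{q^2}w_2$ with $w_1,w_2$ linearly independent over $\F_Q$. If $j=m$ and $r=2$, identify $W'$ with $\F_Q$ and let $B$ be the map of rank $2$ constructed above. Consider $A(y)=y^q+cB(y)$ with $c\in\F_Q^\times$. It is singular only if $c=-y^q/B(y)$ for some $y\notin\ker B$, which excludes at most $(Q-q^{m-2})/(q-1)$ values of $c$. We also exclude the value for which the coefficient of $y^q$ vanishes. Since $(q,m)\ne(2,3)$, fewer than $Q-1$ values are excluded. For any other $c$, the map $A$ has a non-zero coefficient wherever $B$ has one, so its stabiliser is $Z$. This proves the claim.

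By Lemma \ref{orbit}, every character of $S$ extending $\omega_\chi$ occurs in $V^{U_H}$. Hence all $Q-1$ characters of the first factor of $S$ occur in $(V_\zeta)^{U_H}$. On the other hand, cuspidal modules have no $U_H$-fixed vectors, and this factor acts through $\eta$ on the $U_H$-fixed vectors of the other modules in \eqref{small}. Thus $Q-1\le r\le m$, which is false.

\smallskip
\emph{Case 2: $m=2$.} Then $n=4$, $j=2$ and $q\ge3$. Lemma \ref{multfree} with $Y=Z(H)$ gives $\dim V_\zeta\le|T:Z(H)|-1=q^2$. The group $Z(H)/Z$ has order $q+1$, and it acts freely on the $(q^2-1)(q^2-q-1)$ invertible maps $A$ which are not $\F_Q$-linear. By Lemma \ref{orbit}, $\dim V_\zeta\ge(q-1)(q^2-q-1)>q^2$, a contradiction.

\smallskip
\emph{Case 3: $(n,q,j)=(6,2,3)$.} Here $H=Z(H)\times\SL_2(8)$ and $T=Z(H)\times C$ with $|C|=9$. Of the $168$ invertible maps $A$, exactly $147$ have at least two non-zero coefficients. They all have $w_0\ne0$, because $w_1y^2+w_2y^4$ has a non-zero root if $w_1w_2\ne0$. The group $Z(H)$ of order $7$ permutes them freely. So $(V_\zeta)^{U_H}$ has codimension at least $21$ in $V_\zeta$. Each non-linear constituent in \eqref{small} contributes $7$ to this codimension, so there are at least three of them, counted with multiplicity.

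Let $t\in C$ have order $9$. If $\theta$ is trivial on $C$, then all constituents of $V_\zeta$ restrict to the Steinberg character of $\SL_2(8)$ and take the value $-1$ at $t$. Otherwise they take the values $1$ and $-\theta(t)-\theta(t)^{-1}$, and we can choose $t$ so that the latter is at least $1$. In both cases the trace of $t$ on $V_\zeta$ has absolute value at least $3$.

All elements of $tZ(H)$ are regular. So this trace is $\pm\sum\vartheta(t)$, where $\vartheta$ runs through the constituents of $f_\chi$ which extend $\zeta$. If $\zeta\ne1$, there are at most two of these. If $\zeta=1$, the sum is empty or is taken over an orbit in $\Irr(C)$ under squaring, so it equals $1$, $-1$ or $0$. This is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainlinear}]
For $(n,q)\ne(4,2)$, Proposition \ref{nonsinger}, Lemma \ref{prime} and Proposition \ref{composite} show that there are no exceptions other than those listed. For $\GL_4(2)\cong A_8$, the tori of orders $9$ and $15$ remain. The character table \cite{Atlas} shows that the non-linear exceptions are the character of degree $7$ for both tori, and the character $\tau$ of degree $14$ for the second.

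In (i), the restriction is as stated because $1_G+\tau$ is the permutation character on lines. In (ii), it follows from $f_\chi=-\vartheta-\vartheta^q$ and $\chi(1)=q-1$. All characters in (i)--(iii) have degree less than $|T:Z|$. This proves the second assertion.

For the first assertion, the condition on the degree is necessary, and it is clearly sufficient for linear $\psi$. Suppose that $\psi$ is non-linear and not full on $T\cap X$. Choose $\chi\in\Irr(G)$ above $\psi$ and put $d=|G:XZ|$. By Lemma \ref{descent}, $\chi$ misses at least $d$ admissible characters, so it appears in (i)--(iii). If $d=1$, then $\psi(1)=\chi(1)<|T:Z|=|T\cap X:Z(X)|$. If $d>1$, then $q>2$, so we are in case (ii) with $d=2$. The two missing characters $\vartheta$ and $\vartheta^q$ differ by the restriction of the linear character $\delta$ of $G$ with kernel $XZ$. Hence $\delta\chi=\chi$, and $\chi$ is reducible on $XZ$. Thus $\psi(1)=(q-1)/2<(q+1)/2=|T\cap X:Z(X)|$.
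\end{proof}

\section{Comparison of maximal tori}\label{seccompare}

In this section $q\ge4$ and $G$ is as in Theorem \ref{mainclassical}, with $q$ odd in the symplectic case.

Let $\cV=\cV_1\perp\cV_2$, where both summands are sums of components of $T$, and write $T=T_1\times T_2$ accordingly. We allow $\cV_2=0$. Let $T_1'$ be another maximal torus of $G(\cV_1)$. We write $T_1\preceq T_1'$ if there is a subgroup $H\le G(\cV_1)$ containing $T_1$ and $T_1'$, with $Z(H)\le T_1\cap T_1'$, which has the following property:
\begin{quote}
for every $\theta_1\in\Irr(T_1)$ there is $\theta_1'\in\Irr(T_1')$, equal to $\theta_1$ on $Z(H)$, such that $\theta_1$ occurs in every irreducible $H$-module in which $\theta_1'$ occurs.
\end{quote}

\begin{lem}\label{transfer}
If $T_1\preceq T_1'$ and $\chi\in\Irr(G)$ is full on $T_1'\times T_2$, then $\chi$ is full on $T$.
\end{lem}

\begin{proof}
Let $V$ afford $\chi$ and let $(\theta_1,\theta_2)$ be admissible. The projection of $Z$ to $T_1$ lies in $Z(H)$, so $(\theta_1',\theta_2)$ is admissible too. Hence $\theta_1'$ occurs in the $H$-module $V_{\theta_2}$, and then so does $\theta_1$.
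\end{proof}

\subsection{Split components}

\begin{lem}\label{split}
Let $\cV_1$ be a split component of degree $a\ge2$, with $a\ge3$ in the orthogonal case. Then $T_1\preceq T_1'$, where $T_1'=(\F^\times)^a$ has $a$ split components.
\end{lem}

\begin{proof}
Take $H=G(\cV_1)$, write $\cV_1=W\oplus W^*$ with $W=K$, and let $U$ be the unipotent radical of the stabiliser of $W$ in $H$. Then $\Irr(U)$ is the $\F_q$-space $\mathcal B$ of symmetric, Hermitian or alternating forms on $W$, according as $H$ is symplectic, unitary or orthogonal. This is an irreducible $\F_q\GL(W)$-module. Every $b\in\mathcal B$ has a unique expression
\begin{equation}\label{forms}
b(x,y)=\Tr_{K/\F}\Big(\sum_iw_i\,xy^{q^i}\Big),\qquad w_i\in K.
\end{equation}
Here $i$ runs through the odd residues modulo $2a$ in the unitary case, and through all residues modulo $a$ otherwise. The conditions on the coefficients are $w_{-i}^{q^i}=w_i$ in the first two cases, and $w_0=0$, $w_{-i}^{q^i}=-w_i$ in the third. An element $s\in K^\times$ fixes $b$ if and only if $s^{1+q^i}=1$ whenever $w_i\ne0$. So the stabiliser of $b$ in $T_1$ is $Z(H)$ provided that, in the three respective cases,
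\begin{equation}\label{generic}
w_0\ne0,\qquad w_1\ne0,\qquad w_1w_2\ne0.
\end{equation}

None of the coefficients in \eqref{generic} vanishes identically on $\mathcal B$, and every non-zero $\GL(W)$-orbit spans $\mathcal B$. In the first two cases it follows that every such orbit contains a form satisfying \eqref{generic}. In the third case, choose non-zero linear forms $h_1,h_2:\mathcal B\to\F_q$ which factor through $w_1$ and $w_2$ respectively. For $0\ne b\in\mathcal B$, the product $h_1(b\circ g)\,h_2(b\circ g)\det(g)$ is a non-zero polynomial in the entries of $g$. It has degree at most $3<q$ in each entry, so it takes a non-zero value over $\F_q$. We reach the same conclusion.

Every non-linear irreducible character of $H$ is non-trivial on $U$, so it is full on $T_1$ by Lemma \ref{orbit}. It remains to choose $\theta_1'$, equal to $\theta_1$ on $Z(H)$, which is not the restriction of a linear character of $H$. Such restrictions are invariant under permutations of the $a$ factors. If a first choice of $\theta_1'$ is invariant, we multiply it by $(\mu,\mu^{-1},1,\dots,1)$ with $\mu^2\ne1$.
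\end{proof}

\subsection{Some principal series}

Let $H$ be $\GU_2(q)$ or $\SO_4^\pm(q)$, and let $B=R_H\rtimes S$ be the stabiliser of a singular line. This is a Borel subgroup with unipotent radical $R_H$. We have $S=\F^\times\times S_0$, where $S_0=1$ or $S_0=\SO_2^\pm(q)$ respectively. A character $\xi=(\mu,\nu)$ of $S$ is \emph{non-singular} in the sense of \cite[\S5]{DL76} exactly when
\begin{itemize}
\item $\mu$ is non-trivial on $\F_q^\times$, if $H=\GU_2(q)$;
\item $\mu\ne\nu^{\pm1}$, if $H=\SO_4^+(q)$;
\item $\xi$ is non-trivial on $S\cap\PSL_2(q^2)$, if $H=\SO_4^-(q)=Z(H)\times\PSL_2(q^2)$.
\end{itemize}

\begin{lem}\label{principal}
Keep this notation.
\begin{enumerate}
\item[(i)] If $\xi$ is non-singular, then every irreducible constituent of $\Ind_B^H\xi$ is full on every maximal torus $T_1$ of $H$.
\item[(ii)] Let $\omega\in\Irr(Z(H))$ and $\nu\in\Irr(S_0)$, where $\nu^2=1$ if $H=\SO_4^+(q)$ and $q$ is odd. Then some non-singular $\xi=(\mu,\nu)$ extends $\omega$.
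\end{enumerate}
\end{lem}

\begin{proof}
(i). The group $T_1/Z(H)$ embeds in a maximal torus of $\PGL_2(q)$, $\PGL_2(q)^2$ or $\PGL_2(q^2)$. Correspondingly, $H/B$ is a projective line or a product of two projective lines, and this torus has a regular orbit on it. So every character of $T_1$ which agrees with $\xi$ on $Z(H)$ occurs in $\Ind_B^H\xi$.

Take a regular embedding $H\le\tilde H$, so that the algebraic group of $\tilde H$ has connected centre. An extension of $\xi$ to the corresponding torus of $\tilde H$ is non-singular, and therefore in general position by \cite[Prop.~5.16]{DL76}. Hence its principal series character is irreducible, and it restricts to $\Ind_B^H\xi$. Now apply Lemma \ref{descent}(i), using the maximal torus of $\tilde H$ which corresponds to $T_1$.

(ii). There are $|\F^\times|/|Z(H)|$ characters $(\mu,\nu)$ which extend $\omega$. If $H$ is unitary or $q$ is even, this number is $q-1\ge3$, and at most two of them are singular. Otherwise the number is $(q-1)/2\ge2$, and at most one of them is singular.
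\end{proof}

\subsection{Non-split components}

\begin{lem}\label{oddprime}
Let $\cV_1$ be a non-split component whose degree $a$ has an odd prime divisor $r$. Then $T_1\preceq T_1'$ for a torus $T_1'$ with a split component.
\end{lem}

\begin{proof}
Put $Q=q^{a/r}$. Then $T_1$ is an irreducible maximal torus of an extension field subgroup $H=\GU_r(Q)$ of $G(\cV_1)$. Let $T_1'=\F_{Q^{r-1}}^\times\times C$ be the maximal torus of $H$ with $C=\GU_1(Q)$. It is also a maximal torus of $G(\cV_1)$, and its first factor is a split component.

Let $\theta_1\in\Irr(T_1)$. If $\theta_1$ is the restriction of a linear character $\eta\circ\det$ of $H$, then $\eta$ is unique; otherwise put $\eta=1$. Since $Z(H)\cap C=1$, there are $(Q^{r-1}-1)/(Q+1)\ge2$ characters of $T_1'$ which agree with $\theta_1$ on $Z(H)$ and with $\eta\circ\det$ on $C$. At most one of them is the restriction of a linear character of $H$. Let $\theta_1'$ be another one.

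Suppose that $\pi\in\Irr(H)$ contains $\theta_1'$ and misses $\theta_1$. Then $\pi$ is non-linear, so $\pi=(\eta\circ\det)\tau$ by Lemma \ref{prime}. Hence $1_C$ occurs in $\tau$. But $\tau$ is the constituent of the Weil representation of $H$ with trivial central character, as one sees from \eqref{weiltorus} and Lemma \ref{prime}. By \eqref{weiltorus} applied to $T_1'$, it misses $1_C$. This is a contradiction.
\end{proof}

\begin{lem}\label{twopower}
Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $\cV_1$ is a non-split component whose degree $a$ is a power of $2$, and either $G$ is symplectic and $a\ge2$, or $G$ is orthogonal and $a\ge4$;
\item[(ii)] $G$ is symplectic and $\cV_1$ is the sum of two non-split components of degree $1$; in this case put $a=2$.
\end{enumerate}
Then $T_1\preceq T_1'$, where $T_1'=\F_{q^{a-1}}^\times\times C_{q+1}$ has one split and one non-split component.
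\end{lem}

\begin{proof}
Take $H=G(\cV_1)$. Let $\pi\in\Irr(H)$ be neither linear nor a Weil character. We first show that $\pi$ is full on $T_1$.

In case (i), every $t\in T_1\setminus Z(H)$ generates the field $\F_{q^{2a}}$. So $C_H(t)=T_1$, and $t$ has at most $2a$ conjugates in $T_1$. From $\langle\pi,\pi\rangle=1$ we get $\sum_t|\pi(t)|^2\le2a|T_1|$, and hence $\sum_t|\pi(t)|\le\sqrt{2a}\,|T_1|$, where $t$ runs through $T_1\setminus Z(H)$. Therefore $\pi$ is full on $T_1$ as soon as
\begin{equation}\label{bound}
\pi(1)>\sqrt{2a}\,(q^a+1)/|Z(H)|.
\end{equation}
For $H=\Sp_{2a}(q)$ we have $q\ge5$, $|Z(H)|=2$ and $\pi(1)\ge(q^a-1)(q^a-q)/(2(q+1))$ by \cite[Thm.~5.2]{TZ96}. For $H=\SO_{2a}^-(q)$ we have $\pi(1)\ge(q^{a-1}+1)(q^{a-2}-1)$ by \cite{LS74}. Both bounds imply \eqref{bound}.

In case (ii), $T_1$ is a maximal torus of a subgroup $L=\GU_2(q)$ of $H=\Sp_4(q)$. A singular line $W=\F_{q^2}$ for $L$ is a Lagrangian subspace for $H$. Let $U$ be the unipotent radical of its stabiliser in $H$, and let $R_L\rtimes S$ be its stabiliser in $L$. Then $R_L\le U$ has order $q$ and $S=\F_{q^2}^\times$. By \eqref{forms}, the $\F_qS$-module $\Irr(U)$ is the sum of a one-dimensional module and of the irreducible two-dimensional module of the forms $\Tr(w_0xy)$. The latter must therefore be the annihilator of $R_L$. Its non-zero elements have stabiliser $\{\pm1\}$ in $S$, and they represent both classes of forms of rank $2$. Let $M$ afford $\pi$. By Theorem \ref{gmst}(i) and Lemma \ref{orbit}, every character of $S$ extending $\omega_\pi$ occurs in $M^{R_L}$. Given an admissible $\theta_1$, Lemma \ref{principal}(ii) provides a non-singular $\xi\in\Irr(S)$ which agrees with $\theta_1$ on $Z(L)$. Then $\Res^H_LM$ shares a constituent with the principal series of $\xi$. By Lemma \ref{principal}(i), $\theta_1$ occurs in $M$.

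Now let $\theta_1\in\Irr(T_1)$ be arbitrary. As $Z(H)\cap C_{q+1}=1$, we may choose $\theta_1'$ equal to $\theta_1$ on $Z(H)$, with any given restriction to $C_{q+1}$. In the symplectic case we take the restriction of order $2$. Then $\theta_1'$ occurs neither in $1_H$ nor, by \eqref{weiltorus}, in a Weil character. In the orthogonal case we take a faithful restriction. Then $\theta_1'$ occurs in no linear character of $H$, as these have order at most $2$. This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{mainclassical}}\label{secproof}

We keep the assumptions of Section \ref{seccompare}, and consider the tori to which none of Lemmas \ref{split}, \ref{oddprime} and \ref{twopower} applies. Let $V$ be an irreducible $G$-module whose character $\chi$ is neither linear nor a Weil character.

For a hyperbolic pair $e,e'\in\cV$, put $\cV'=\langle e,e'\rangle^\perp$ and $G'=G(\cV')$. The stabiliser of $\langle e\rangle$ is $R\rtimes(\F^\times\times G')$, where $R$ is its unipotent radical and $c\in\F^\times$ multiplies $e$ by $c$.

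\begin{prop}\label{endsymplectic}
Let $G$ be symplectic. Suppose that all components of $T$ have degree $1$ and that at most one of them is non-split. Then $\chi$ is full on $T$.
\end{prop}

\begin{proof}
Since $N\ge4$, we may write $T=\F_q^\times\times T_2$ with $T_2\le G'$. The group $R$ is a Heisenberg group. For a non-trivial character $\lambda$ of $Z(R)$ we have $V_\lambda\cong E_\lambda\otimes M(\lambda)$ as a module for $R\rtimes G'$. Here $M(\lambda)$ is a $G'$-module and $E_\lambda$ is the Heisenberg--Weil representation, which restricts to a Weil representation of $G'$ (see \cite{Ge77}).

Let $W$ be a Lagrangian subspace containing $e$. The unipotent radical of its stabiliser lies in $R\rtimes G'$, and the forms on $W$ which occur in $E_\lambda$ have rank $1$. Every non-zero orbit of forms contains some $b$ with $b(e,e)\ne0$, that is, a character which is non-trivial on $Z(R)$. So by Theorem \ref{gmst}(i), we can choose $\lambda$ such that $G'$ acts non-trivially on $M(\lambda)$.

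We claim that all characters of $T_2$ occur in $V_\lambda$. If $T_2$ has no non-split component, then they all occur in $E_\lambda$ by \eqref{weiltorus}. Otherwise let $C$ be the non-split factor. Then $E_\lambda$ contains all characters of $T_2$ whose restriction to $C$ is not of order $2$. The group $G'$ is quasi-simple and $C\not\le Z(G')$, so $C$ does not act by scalars on $M(\lambda)$. Thus $M(\lambda)$ contains two characters of $T_2$ with different restrictions to $C$, and the claim follows.

Finally $T_\lambda=Z\times T_2$, so Lemma \ref{orbit} gives the assertion.
\end{proof}

Now let $G$ be unitary or orthogonal. The \emph{norm} of a vector is its value under the Hermitian or quadratic form. A vector in a sum of components is called \emph{generic} if it has a non-zero projection to each of these components, and to both $W$ and $W^*$ in each split one.

\begin{lem}\label{genericvector}
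Let $\cV_2$ be a sum of components of $T$, with corresponding torus $T_2$. Assume that $\dim\cV_2\ge2$, and that $\dim\cV_2\ge3$ in the orthogonal case. Then $\cV_2$ contains generic vectors of every norm in $\F_q$. If $v$ is generic, $g\in T_2$ and $gv=cv$ with $c\in\F^\times$, then $g$ is the scalar $c$ on $\cV_2$.
\end{lem}

\begin{proof}
In a component of positive degree, every vector of non-zero norm is generic and every non-zero norm is attained. In a component of degree $0$, the generic vectors have $(q-1)/2\ge2$ different norms. The sum of $\F_q^\times$ and any subset of $\F_q$ with at least two elements is $\F_q$. So the first assertion holds if there are at least two components. If there is only one, it remains to find a generic vector of norm $0$. A non-split component of the allowed dimension is isotropic. In a split component, any non-zero $w\in W$ can be completed to a singular vector $w+w^*$ with $0\ne w^*\in W^*$, because $\dim_{\F_q}W^*\ge2$.

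The second assertion holds because $g$ acts on each of the summands in the definition of a generic vector as multiplication by an element of a field containing $\F$.
\end{proof}

\begin{prop}\label{endother}
Suppose that $G$ is unitary and all components of $T$ have degree $1$, or that $G$ is orthogonal and all components of $T$ have degree at most $2$. Then $\chi$ is full on $T$.
\end{prop}

\begin{proof}
The linear characters of $R$ are the $\lambda_v$ with $v\in\cV'$, where $\lambda_v(u)=\phi(x)$ if $uv=v+xe$. The element $(c,g)\in\F^\times\times G'$ sends $\lambda_v$ to $\lambda_{c^{-1}gv}$. Some $\lambda_v$ with $v\ne0$ occurs in $V$. In the unitary case this is Theorem \ref{gmst}(ii). In the orthogonal case it holds because $R$ is abelian with normal closure $[G,G]$. The group $G'$ is transitive on the non-zero vectors of a given norm. So there is $\gamma\in\F_q$ such that $\lambda_v$ occurs for all non-zero $v\in\cV'$ of norm $\gamma$.

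Suppose first that $T$ has a split component of degree $1$. We take it to be $\langle e,e'\rangle$ and choose a generic $v\in\cV'$ of norm $\gamma$. If $(c,g)\in T$ fixes $\lambda_v$, then $g$ is the scalar $c$ by Lemma \ref{genericvector}. As $g$ is an isometry, $(c,g)$ then multiplies $e'$ by $c$ as well. So $T_{\lambda_v}=Z$, and we are done by Lemma \ref{orbit}.

Otherwise we can write $\cV=\cV_1\perp\cV_2$ and $T=T_1\times T_2$, where $\cV_1$ is a sum of components of positive degree and $H=G(\cV_1)$ is $\GU_2(q)$ or $\SO_4^\pm(q)$. Lemma \ref{genericvector} applies to $\cV_2$ by the assumption on $N$. Choose $e,e'\in\cV_1$, put $\cV_0=\cV'\cap\cV_1$, and choose a generic $v\in\cV_2$ of norm $\gamma$. We use the notation of Lemma \ref{principal}, so that $R_H=R\cap H$ and $S_0=G(\cV_0)$. The character $\lambda_v$ is trivial on $R_H$. As in the previous paragraph, its stabiliser in $T'=S\times T_2$ is $Z\times S_0$.

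Let $\nu$ be a character of $S_0$ which occurs in $V_{\lambda_v}$. If $H=\SO_4^+(q)$ and $q$ is odd, we can arrange that $\nu^2=1$. Indeed, as $\dim\cV_2\ge3$, there is a non-singular vector $y\in\cV_2$ orthogonal to $v$. The group $\SO(\cV_0\perp\langle y\rangle)\cong\PGL_2(q)$ acts on $V_{\lambda_v}$, and $S_0$ is its split torus. Its linear characters have order at most $2$, and its other irreducible characters contain $1_{S_0}$ by Proposition \ref{nonsinger}.

Now let $(\theta_1,\theta_2)\in\Irr(T)$ be admissible. By Lemma \ref{principal}(ii), there is a non-singular $\xi=(\mu,\nu)$ which agrees with $\theta_1$ on $Z(H)$. The character $(\xi,\theta_2)$ of $T'$ extends the character $(\omega_\chi,\nu)$ of $Z\times S_0$. By Lemma \ref{orbit}, it occurs in $V^{R_H}$. So the $H$-module $V_{\theta_2}$ shares a constituent with $\Ind_B^H\xi$, and it contains $\theta_1$ by Lemma \ref{principal}(i).
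\end{proof}

\begin{proof}[Proof of Theorem \ref{mainclassical}]
Choose $\chi\in\Irr(G)$ above $\psi$. The Weil characters of $G$ are irreducible on $[G,G]$, so $\chi$ is neither linear nor a Weil character. By Lemma \ref{descent}, it suffices to show that $\chi$ is full on $T$.

Assume first that $q$ is odd or that $G$ is not symplectic. We use descending induction on the number of split components of $T$. If one of Lemmas \ref{split}, \ref{oddprime} and \ref{twopower} applies, then $T_1'\times T_2$ has more split components than $T$, and the assertion follows from Lemma \ref{transfer}. If none of them applies, then $T$ satisfies the hypothesis of Proposition \ref{endsymplectic} or of Proposition \ref{endother}.

Finally let $G=\Sp_N(q)$ with $q$ even and $N\ge8$. Each component of $T$ carries an invariant quadratic form whose polarisation is the symplectic form. So $T$ is a maximal torus of a subgroup $H=\SO_N^\pm(q)$. Both $G$ and $H$ are simple. Hence $\Res^G_H\chi$ has a non-linear irreducible constituent, and this contains all characters of $T$ by the case just proved.
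\end{proof}

\begin{rmk}\label{sharp}
Theorem \ref{mainclassical} fails in arbitrarily large dimension both for $q=3$ and for $q=2$.

Let $G=\Sp_{2n}(3)$ with $n\ge2$ and $T=C_4^n$, and identify $\Irr(T)$ with $(\Z/4)^n$. By \eqref{weiltorus}, a Weil representation contains exactly the characters in $\{0,\pm1\}^n$, each once. Let $E$ be its constituent with trivial central character. Then $\Lambda^2E$ misses the admissible character $(2,\dots,2)$. It contains
$$(2,0,\dots,0)=(1,1,0,\dots,0)+(1,-1,0,\dots,0),$$
so one of its constituents is neither trivial nor a Weil character.

Let $G=\GU_N(2)$ with $N\ge5$ and $T=C_3^N$. The Weil representation contains exactly the characters in $\{1,2\}^N\subseteq(\Z/3)^N$, each once. Let $E$ be its constituent containing $(1,\dots,1)$. Then $\Lambda^2E$ misses the admissible character $(2,\dots,2)$. It contains
$$(1,1,0,0,2,\dots,2)=(2,2,2,1,1,\dots,1)+(2,2,1,2,1,\dots,1).$$
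This character involves all three residues, so it occurs in no linear character and in no Weil character.
\end{rmk}

\begin{thebibliography}{GMST02}

\bibitem[Atlas]{Atlas} J.\,H. Conway, R.\,T. Curtis, S.\,P. Norton, R.\,A. Parker, R.\,A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem[DL76]{DL76} P. Deligne, G. Lusztig, Representations of reductive groups over finite fields, \emph{Ann. of Math.} 103 (1976), 103--161.

\bibitem[DZ01]{DZ01} L. Di Martino, A.\,E. Zalesskii, Minimum polynomials and lower bounds for eigenvalue multiplicities of prime-power order elements in representations of classical groups, \emph{J. Algebra} 243 (2001), 228--263.

\bibitem[Ge77]{Ge77} P. G\'erardin, Weil representations associated to finite fields, \emph{J. Algebra} 46 (1977), 54--101.

\bibitem[Gr55]{Gr55} J.\,A. Green, The characters of the finite general linear groups, \emph{Trans. Amer. Math. Soc.} 80 (1955), 402--447.

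\bibitem[GMST02]{GMST02} R.\,M. Guralnick, K. Magaard, J. Saxl, P.\,H. Tiep, Cross characteristic representations of symplectic and unitary groups, \emph{J. Algebra} 257 (2002), 291--347.

\bibitem[HSTZ13]{HSTZ13} G. Heide, J. Saxl, P.\,H. Tiep, A.\,E. Zalesski, Conjugacy action, induced representations and the Steinberg square for simple groups of Lie type, \emph{Proc. Lond. Math. Soc.} 106 (2013), 908--930.

\bibitem[LS74]{LS74} V. Landazuri, G.\,M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} 32 (1974), 418--443.

\bibitem[LS77]{LS77} G. Lusztig, B. Srinivasan, The characters of the finite unitary groups, \emph{J. Algebra} 49 (1977), 167--171.

\bibitem[MS26]{MS26} N. Monteiro, A. Stasinski, A tensor square theorem for characters of $\GL_n(q)$, arXiv:2609.17319.

\bibitem[TZ96]{TZ96} P.\,H. Tiep, A.\,E. Zalesskii, Minimal characters of the finite classical groups, \emph{Comm. Algebra} 24 (1996), 2093--2167.

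\bibitem[TZ08]{TZ08} P.\,H. Tiep, A.\,E. Zalesskii, Hall--Higman-type theorems for semisimple elements of finite classical groups, \emph{Proc. Lond. Math. Soc.} 97 (2008), 623--668.

\bibitem[Za16]{Za16} A.\,E. Zalesski, Singer torus in irreducible representations of $\GL(n,q)$, \emph{J. Group Theory} 19 (2016), 523--542.

\bibitem[Ze81]{Ze81} A.\,V. Zelevinsky, \emph{Representations of Finite Classical Groups: A Hopf Algebra Approach}, Lecture Notes in Math. 869, Springer, Berlin, 1981.

\end{thebibliography}

\end{document}
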